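\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bC}{\mathbf C}

\title{A factorially convergent contour integral for Kerr quasinormal modes,
separation constants, and mixing coefficients at every spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Background}

A perturbed Kerr black hole rings at a discrete set of complex frequencies, its
quasinormal modes (QNMs). A ringdown model needs three things for each mode: the
frequency $\omega$, the angular separation constant $A$, and the vector $\bC$ of
spherical-spheroidal mixing coefficients. The \texttt{qnm} package (Stein 2019)
computes all three. It combines the radial continued fraction of Leaver (1985)
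with the angular matrix method of Cook and Zalutskiy (2014). We use units with
$M=1$, and write $r_\pm=1\pm\sqrt{1-a^2}$ and $\delta=r_+-r_-$.

The radial step limits this approach. At depth $N$, the error of Leaver's
fraction is governed by the factor
\[
\exp\bigl(-4\Re\sqrt{-2i\omega\delta N}\bigr),
\]
and a remainder estimate of fixed order (Nollert 1993) gains only a power of $N$.
Thus $p$ digits need a depth of order at least $p^2/(|\omega|\delta)$. The rate
degenerates as $a\to1$, and the fraction fails on the negative imaginary axis
(Cook and Zalutskiy 2016).

Several methods go further. Richartz (2016) gave a separate continued fraction
for $a=1$. Chen et al.\ (2025, 2026) match Heun functions to follow modes across
the branch cuts, and certify a mode count in one extremal domain by interval
arithmetic. Batic, Dutykh, and Schmidt (2026) bound the error of matching to an
asymptotic series at large radius, and certify nine scalar Schwarzschild modes.

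The series of Mano, Suzuki, and Takasugi (1996, MST) converge factorially at
generic parameters. They require an auxiliary Floquet exponent $\nu$, whose
computation is a problem of its own (Nasipak 2024). Their coefficients are
singular at integer $2\nu$, and different series are used at $a=1$ (Casals and
Longo Micchi 2019). The conformal-block formulae of Bonelli et al.\ (2023) involve
the same exponent. There are also connection formulae without $\nu$. Sch\"afke
(1984) expresses connection coefficients as limits. Closest to our work, Lisovyy
and Naidiuk (2022) express them through infinitely many continued fractions, but
for two \emph{regular} singular points, whereas a QNM has a boundary condition at
an irregular one. We know of no earlier method with a proved convergence rate that
is uniform in spin.

To fix notation, let $\Delta=(r-r_+)(r-r_-)$, $K=(r^2+a^2)\omega-am$, and
$\lambda=A+a^2\omega^2-2am\omega$. The spin weight $s$ and azimuthal number $m$
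are fixed. The radial equation of Teukolsky (1973) is
\[
\Delta^{-s}(\Delta^{s+1}\psi')'
+\Bigl(\frac{K^2-is\Delta'K}{\Delta}+4is\omega r-\lambda\Bigr)\psi=0 .
\]
Substituting $\psi=\Delta^{-s}\exp(-i\int K\,dr/\Delta)\,y$ gives
\[
\Delta y''+[(1-s)\Delta'-2iK]\,y'+[2i\omega(2s-1)r-\lambda-2s]\,y=0 .
\]
In the variable $x=r-r_-$ this reads
\begin{equation}\label{ode}
Ly:=x(x-\delta)y''+\bigl[(x-\delta)(\alpha x+\tau+1)+\gamma\bigr]y'
+(\alpha bx+q)y=0,
\end{equation}
where
\begin{gather*}
\alpha=-2i\omega,\qquad b=1-2s,\qquad \tau=b+2\alpha,\\
\gamma=(1-s)\delta-2i(2r_+\omega-am),\qquad q=\alpha br_--\lambda-2s .
\end{gather*}
For $\delta>0$, put $c=\gamma/\delta$, and let $y$ be the solution that is
holomorphic at the horizon $x=\delta$, with $y(\delta)=1$. For $\delta=0$ and
$\Re\gamma>0$, let $y$ be the solution with $y\to1$ as $x\downarrow0$. The
amplitude of the wave coming in from infinity is
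\[
B=\lim_{x\to+\infty}x^by(x)\qquad(\Re\alpha>0).
\]
The radial error function is $E_r=B/\Gamma(c)$ for $a<1$, which removes the poles
of the Frobenius series, and $E_r=B$ for $a=1$. It is holomorphic in the
parameters (Olver 1974, chs.~5 and 7). As usual, a \emph{mode} is a pair
$(\omega,A)$ at which $A$ is an angular eigenvalue and the analytic continuation
of $E_r$ vanishes (Leaver 1986).

\section*{Summary}

We express $B$ exactly as one contour integral. The formula has no auxiliary
exponent and no matching radius. It holds for all $0\le a\le1$, on the negative
imaginary axis, and on every Riemann sheet. Truncating it gives an error of order
$\kappa^N/N!$, with a constant $\kappa$ that does not depend on the spin.

Define the polynomials
\[
P(z)=(z+\tau)(z+\alpha\delta)+q,\qquad
U(z)=\alpha(z+\tau)(z+\tau+1-b)(\delta z+\gamma),
\]
and the continued fraction $T=T_\infty=\lim T_N$, where
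\[
T_0=P,\qquad T_N(z)=P(z)-\frac{U(z)}{T_{N-1}(z+1)} .
\]
For $1\le N\le\infty$, set
\[
f_N(z)=\frac{z(z+b+1)(z+\tau)(z+\tau+1-b)}{T_N(z)\,T_N(z+1)},\qquad
I_N(z)=J(z)\prod_{j=0}^\infty f_N(z+j),
\]
where
\[
J(z)=\alpha^{-z}\,\Gamma(z)\,\Gamma(z+b+1)\,H(z),\qquad
H(z)=\begin{cases}\delta^{-z}\,\Gamma(c)/\Gamma(z+c),&\delta>0,\\
\gamma^{-z},&\delta=0.\end{cases}
\]
Choose any integer $R$ large enough that
\begin{equation}\label{R}
R\ge8\bigl(1+|b|+|\tau|+|\alpha\delta|+|q|^{1/2}\bigr),\qquad
\varepsilon:=5|\alpha|\bigl(\delta+|\gamma|/R\bigr)\le R/4 .
\end{equation}
Let $\Omega$ be the set of points at distance at least $R$ from $(-\infty,0]$.
Let $\cH$ be its boundary, running from $-\infty-iR$ through $R$ to
$-\infty+iR$. Finally, put
\begin{equation}\label{BN}
B_N=\frac{e^{\alpha\delta}\alpha^{-b}}{2\pi i}\int_{\cH}I_N(z)\,dz .
\end{equation}
We write $E_r^N=B_N/\Gamma(c)$ for $a<1$, and $E_r^N=B_N$ for $a=1$.

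\begin{theorem}[Exact formula]\label{exact}
The functions $E_r^N$ do not depend on $R$. They are entire in $\log\alpha$,
$\tau$, $q$, and $\gamma$ (or $\log\gamma$, if $\delta=0$). For every
$0\le a\le1$ and on every sheet,
\[
B=B_\infty,\qquad E_r=E_r^\infty .
\]
\end{theorem}

The only frequencies left out are the branch points: $\omega=0$, and also
$\omega=m/2$ when $a=1$. For finite $N$, the function $f_N$ is rational, so its
infinite product is a finite ratio of gamma functions. Hence $B_N$ is an explicit
multiple of a Meijer $G$-function.

To state the error bounds, let $h=\delta+|\gamma|$. For $a<1$, let $d$ be the
smaller of $1$ and the distance from $c$ to $\{0,-1,-2,\dots\}$, where $B$ itself
can have poles. For $a=1$, let $d=1$.

\begin{theorem}[Truncation error]\label{error}
For every $N\ge1$,
\begin{equation}\label{post}
|B-B_N|\le(e^{\eta_N}-1)\,\frac{|e^{\alpha\delta}\alpha^{-b}|}{2\pi}
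\int_{\cH}|I_N|\,|dz|,\qquad
\eta_N=\frac{10\varepsilon^2}{R}\prod_{k=0}^{N-2}\frac{\varepsilon}{\max(R,k/2)} .
\end{equation}
Let $(\log\alpha,A)$ range over a compact set, with $\arg\gamma$ bounded when
$a=1$. Then there are constants $R$ and $\kappa$, the same for all $a\in[0,1]$,
such that
\begin{equation}\label{prior}
|B-B_N|\le\frac{\kappa^N\,h^{\,N+1-R}}{d\;N!}\qquad(N\ge1).
\end{equation}
\end{theorem}

The zero-damped modes of a nearly extremal black hole lie where
$\gamma=O(\delta)$. There $h=O(\sqrt{1-a})$, so at any fixed depth $N\ge R$ the
bound \eqref{prior} improves as $a\to1$.

For the full problem, we solve $E_r^N=0$ together with the eigenvalue equation of
the $N\times N$ Cook--Zalutskiy matrix. The multiplicity of a mode is its
multiplicity as a common zero of $E_r$ and the angular determinant $E_a$
constructed below. Mixing vectors have unit $\ell^2$ norm.

\begin{theorem}[Modes]\label{modes}
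Fix $a\in[0,1]$. Let $\mathcal O$ be a bounded open set of pairs $(\omega,A)$,
with a holomorphic branch of $E_r$ chosen near its closure by fixing $\log\alpha$
(and $\log\gamma$, if $a=1$). Suppose that no mode lies on $\partial\mathcal O$.
For all large $N$, the truncated problem has exactly as many solutions in
$\mathcal O$ as there are modes, counted with multiplicity. A mode of multiplicity
$k$ is approached by $k$ of these solutions. With a suitable phase for $\bC_N$,
they satisfy
\[
|\omega_N-\omega|+|A_N-A|+\|\bC_N-\bC\|\le(\kappa^N/N!)^{1/k} .
\]
For a simple mode, one $\kappa$ serves for all nearby spins. This includes the
spins near $a=1$ if the extremal mode has $|\arg\gamma|<\pi$.
\end{theorem}

In particular, there are no spurious roots and no mode is lost. Algebraically
special frequencies and collisions of angular eigenvalues need no separate
treatment.

\begin{theorem}[Cost]\label{cost}
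In the setting of \eqref{prior}, $B$ can be evaluated with error at most
$\kappa\,2^{-p}d^{-1}h^{-R-2}$ using $O(p\log^2p)$ arithmetic operations and
$O(p)$ evaluations of $\exp$ and $\log$. The constants are independent of
$a\in[0,1]$. The method uses $O(p)$ tabulated numbers that depend only on $p$ and
$R$.
\end{theorem}

The factor $h^{-R-2}$ matters only near $(a,\omega)=(1,m/2)$, where it adds
$O(\log(1/h))$ to $p$. Compared with Leaver's $p^2/\delta$ steps, the cost is
therefore nearly linear in $p$ and at worst polylogarithmic in $1/\delta$.

These results are analytical, and we report no implementation or timings.
Theorem~\ref{cost} counts exact operations and does not address rounding. The
radius in \eqref{R} is generous, and cancellation along $\cH$ will cost guard
digits. At fixed generic parameters, the MST series may well be faster in
practice. The constant in Theorem~\ref{modes}, unlike that in
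Theorem~\ref{error}, depends on the conditioning of the root.

\section*{Derivations}

We treat $\alpha,\gamma,\tau,q$ as independent parameters and write $I=I_\infty$.
The constant $\kappa$ may change from line to line.

\subsection*{The continued fraction}

For $|z|\ge R$, condition \eqref{R} gives
\[
|P(z)|,\ |P(z+1)|\ge(7/8)^2|z|^2,\qquad
|U(z)|\le(9/8)^2|\alpha|(\delta+|\gamma|/R)|z|^3 .
\]
Therefore $u(z)=U(z)/[P(z)P(z+1)]$ satisfies
\begin{equation}\label{u}
2|u(z)|\le\varepsilon/|z|\le1/4 .
\end{equation}
The set $\Omega$ is mapped into itself by $z\mapsto z+1$. On $\Omega$, the ratios
$t_N=T_N/P$ obey $t_0=1$ and $t_N(z)=1-u(z)/t_{N-1}(z+1)$. By induction,
$|t_N-1|\le\frac43|u|\le\frac14$. For $N'>N\ge1$,
\[
(t_{N'}-t_N)(z)=u(z)\,\frac{t_{N'-1}-t_{N-1}}{t_{N'-1}\,t_{N-1}}(z+1).
\]
Iterate this $N$ times, and use $|t_k|\ge3/4$ and $(4/3)^2<2$. We find that $T_N$
converges on $\Omega$ to a holomorphic function without zeros, and that
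\begin{equation}\label{eN}
\bigl|(T_{N'}/T_N)^{\pm1}(z)-1\bigr|\le
e_N(z):=\prod_{k=0}^N\frac{\varepsilon}{|z+k|}\qquad(N\le N'\le\infty).
\end{equation}

Take any collection of the points $z+j$, $j\ge0$, and order it by modulus,
starting from index $0$. The point of index $k$ has modulus at least
$\max(R,k/2)$, because the real parts differ by integers. Hence
\begin{equation}\label{sum}
\sum_{j\ge0}|z+j|^{-2}\le\frac{2R+1}{R^2}+\sum_{k>2R}\frac4{k^2}\le\frac5R,
\qquad 2\sum_{j\ge0}e_N(z+j)\le\eta_N .
\end{equation}
For the second inequality, apply the first one and Cauchy--Schwarz to the first
two factors of $e_N(z+j)$, and apply the ordering to the other $N-1$ factors.

For $N\ge1$ we have $t_N=1-u+O(z^{-2})$. Thus, uniformly in $N$ and for bounded
parameters,
\begin{equation}\label{asy}
T_N(z)=z^2+\tau z+O(1),\qquad f_N(z)=1+O(z^{-2}).
\end{equation}
By \eqref{sum}, the product defining $I_N$ converges locally uniformly and is
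bounded on $\Omega$, uniformly in $N$. Also,
\begin{equation}\label{J}
J(z)=\frac{\alpha(\delta z+\gamma)}{z(z+b+1)}\,J(z+1),
\qquad\text{so}\qquad |J(z)|\le\tfrac14|J(z+1)|\quad\text{on }\Omega .
\end{equation}
The integrand in \eqref{BN} therefore decays at least geometrically as
$\Re z\to-\infty$, locally uniformly in the parameters. By Cauchy's theorem, the
integral does not depend on $R$. Since $1/\Gamma$ is entire, $E_r^N$ has the
analyticity stated in Theorem~\ref{exact}. We also record that \eqref{J} and the
definition of $f_\infty$ give
\begin{equation}\label{I}
U(z)\,I(z+1)=T(z)\,T(z+1)\,I(z).
\end{equation}

\subsection*{The exact formula}

We construct two functions $F_\pm$ whose backward differences both equal the
integrand, and which differ from each other by the constant $2\pi iB$. Each decays
along one half of a vertical line, so the integral telescopes. By the identity
theorem, it is enough to treat $\alpha>0$ and $\gamma>0$.

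\emph{Two Mellin transforms.} Put
\[
\rho(x)=\begin{cases}x^{-1}(1-\delta/x)^{c-1},&\delta>0,\\
x^{-1}e^{-\gamma/x},&\delta=0,\end{cases}
\qquad
w_\pm(z)=\int_\delta^{\delta+1\pm i\infty}x^{-z}\rho(x)\,e^{\alpha x}y(x)\,dx .
\]
The path follows the real axis to $\delta+1$ and is then vertical.

In each closed quadrant of the right half-plane, equation \eqref{ode} has
solutions $x^{-b}(1+O(1/x))$ and $e^{-\alpha x}x^{b-\tau-1}(1+O(1/x))$, whose
expansions may be differentiated (Olver 1974, ch.~7). In both quadrants, the
coefficient of the first solution in $y$ is $B$, as one sees on the real axis. So
for some $k$,
\begin{equation}\label{far}
\rho(x)e^{\alpha x}y(x)=e^{\alpha x}x^{-b-1}\bigl(B+O(1/x)\bigr)+O(|x|^k)
\qquad(\Re x\ge\delta+1).
\end{equation}
In particular, $w_\pm$ are holomorphic for large $\Re z$.

The function $\chi=x^\tau e^{\alpha x}\rho$ is an integrating factor for $L$, so
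$\chi\,yL\phi=[\chi\Delta(y\phi'-y'\phi)]'$ for every $\phi$. Take
$\phi=x^{-z-\tau}$, for which
\[
L\phi=\bigl[P(z)-\alpha(z+\tau-b)\,x-(z+\tau)(\delta z+\gamma)\,x^{-1}\bigr]\phi .
\]
The boundary term vanishes at $x=\delta$ because $\gamma>0$, and at infinity when
$\Re z$ is large. Hence both $w_\pm$ solve
\begin{equation}\label{rec}
(z+\tau)(\delta z+\gamma)\,w(z+1)-P(z)\,w(z)+\alpha(z+\tau-b)\,w(z-1)=0 .
\end{equation}

\emph{Their behavior for real $z\to+\infty$.} Euler's beta and gamma integrals
give $\int_\delta^\infty x^{-z}\rho\,dx=\Gamma(z)H(z)$ in both cases. For any fixed
$x_1>\delta$, this dominates $x_1^{-z}$. So the positive measure $x^{-z}\rho\,dx$
concentrates at $x=\delta$. The vertical part of $w_\pm$ is $O((\delta+1)^{-z})$
and is negligible. Thus
\begin{equation}\label{wpm}
w_\pm(z)=e^{\alpha\delta}\,\Gamma(z)H(z)\,(1+o(1)).
\end{equation}

The difference $w_+-w_-$ is an integral over a whole vertical line. Move that line
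to $\Re x=z/\alpha$, and insert \eqref{far}. The term proportional to $B$ is
Laplace's integral for $1/\Gamma$, and we obtain
\begin{equation}\label{jump}
w_+(z)-w_-(z)=\frac{2\pi i\,\alpha^{z+b}}{\Gamma(z+b+1)}\bigl(B+O(1/z)\bigr).
\end{equation}
Indeed, the two remainders in \eqref{far} contribute
$O(e^z(z/\alpha)^{-z-b-1}z^{-1/2})$ and $O((z/\alpha)^{-z+k+1})$. By Stirling's
formula, both are $O(1/z)$ times $\alpha^{z+b}/\Gamma(z+b+1)$.

\emph{Reduction of order.} Define
\[
\mu(z)=\frac{\alpha^{z+b}}{\Gamma(z+b+1)}
\prod_{j=1}^\infty\frac{T(z+j)}{(z+j+b)(z+j+\tau-b)}\qquad(\Re z\ge R).
\]
By \eqref{asy}, the product converges, has no zeros, and tends to $1$ as
$|z|\to\infty$. We have $\mu(z)/\mu(z-1)=\alpha(z+\tau-b)/T(z)$, so $\mu$ solves
\eqref{rec}. Put $F_\pm=w_\pm/\mu$ and $g_\pm(z)=F_\pm(z)-F_\pm(z-1)$. Substituting
$w_\pm=\mu F_\pm$ in \eqref{rec} gives
\[
U(z)\,g_\pm(z+1)=T(z)\,T(z+1)\,g_\pm(z).
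\]
Comparison with \eqref{I} shows that $g_\pm/I$ has period $1$ for large $\Re z$.

Along the real axis, \eqref{wpm} gives $F_\pm\sim e^{\alpha\delta}\alpha^{-b}J$,
while $J(z-1)/J(z)\to0$ and $I/J\to1$. The periodic function $g_\pm/I$ thus has a
limit along this axis. Being holomorphic, it is constant:
\begin{equation}\label{tele}
F_\pm(z)-F_\pm(z-1)=e^{\alpha\delta}\alpha^{-b}I(z).
\end{equation}
It follows that $F_+-F_-$ also has period $1$. By \eqref{jump} it tends to
$2\pi iB$, so $F_+-F_-=2\pi iB$ identically.

\emph{Integration.} Fix a large $\sigma$, and consider the strip
$\sigma-1\le\Re z\le\sigma$. Since $|x^{-z}|=|x|^{-\Re z}e^{\Im z\,\arg x}$, the
function $w_-$ is bounded in the upper half of the strip, and $w_+$ is bounded in
the lower half. By Stirling's formula, $1/\mu$ decays exponentially at both ends.

Integrate \eqref{tele} along $\Re z=\sigma$, using $F_+$ below the real axis and
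$F_-$ above it. Cauchy's theorem in the two half-strips gives
\[
e^{\alpha\delta}\alpha^{-b}\int_{\sigma-i\infty}^{\sigma+i\infty}I(z)\,dz
=\int_{\sigma-1}^{\sigma}\bigl(F_+(z)-F_-(z)\bigr)\,dz=2\pi iB .
\]
Stirling's formula in the strip, followed by \eqref{J}, shows that
$|I(z)|\le\kappa\,4^{\Re z}e^{-|\Im z|}$ for $\Re z\le\sigma$ and $|\Im z|\ge R$.
We may therefore bend the line onto $\cH$. This proves Theorem~\ref{exact}. \qed

As a check on the normalization, take $\delta>0$, $\tau=b$, $q=0$, and $c=b+1>0$.
Then $T=z(z+b)$, $f_\infty=1$, and $I=\Gamma(b+1)\Gamma(z)(\alpha\delta)^{-z}$.
Summing residues gives $B=\alpha^{-b}\Gamma(b+1)$. This agrees with the known
asymptotics of the solution, which is $y={}_1F_1(b;b+1;-\alpha(x-\delta))$.

\subsection*{The truncation error}

We have
\[
\frac{I(z)}{I_N(z)}=\prod_{j\ge0}\frac{T_N}{T}(z+j)\,\frac{T_N}{T}(z+j+1).
\]
By \eqref{eN} and \eqref{sum}, this product and its reciprocal differ from $1$ by
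at most $e^{\eta_N}-1$. Together with Theorem~\ref{exact}, this proves
\eqref{post}.

On the given compact set, $\alpha,\gamma,\tau,q$ are bounded for $0\le a\le1$, so
one $R$ satisfies \eqref{R} throughout. For $z$ in a fixed compact set and all $c$,
\[
|\Gamma(c)/\Gamma(c+z)|\le\kappa\,d^{-1}(1+|c|)^{-\Re z}.
\]
For bounded $c$, this holds because the poles of $\Gamma$ are simple. For large
$c$ with $\Re c\ge0$, it is Stirling's formula. The case $\Re c<0$ follows by
reflection, since $|\sin\pi(c+z)/\sin\pi c|\le\kappa/d$. Consequently
\begin{equation}\label{H}
|H(z)|\le\kappa\,d^{-1}h^{-\Re z},
\end{equation}
and this bound is immediate when $\delta=0$.

Use \eqref{H} on the part of $\cH$ with $\Re z\ge-1$, and \eqref{J} on the rest.
As $h$ is bounded above, we get $\int_\cH|I_N||dz|\le\kappa d^{-1}h^{-R}$. Finally,
$\eta_N\le R$, and $\varepsilon\le\kappa h$ gives $\eta_N\le\kappa^Nh^{N+1}/N!$.
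Inserting these bounds in \eqref{post} proves \eqref{prior}, and hence
Theorem~\ref{error}. \qed

\subsection*{Frequencies, separation constants, and mixing coefficients}

Index the spin-weighted spherical harmonics by $j=\ell'-\max(|m|,|s|)\ge0$. The
angular equation is $\cA\bC=A\bC$ (Cook and Zalutskiy 2014), with
\[
\cA=\operatorname{diag}\bigl(\ell'(\ell'+1)-s(s+1)\bigr)+V,\qquad
V=2sa\omega X-(a\omega)^2X^2 .
\]
Here $X$ is the tridiagonal matrix of $\cos\theta$, so $V$ is bounded and
pentadiagonal. The $j$th entry of the diagonal term is at least $j^2$. Fix $n\ge2$
with $n^2>2(|A|+\|V\|)$ on $\overline{\mathcal O}$. For $j\ge n$, a Neumann series
shows that every principal submatrix of $\cA-A$ on indices $\ge j$ has an inverse
of norm at most $2/j^2$.

Let $n<N\le\infty$ and $\xi\in\mathbb C^n$. There is then a unique vector
$Z_N\xi\in\ell^2$ that starts with $\xi$, is supported on indices below $N$, and
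solves the rows $n\le j<N$ of the angular equation. Let $G_N\xi$ be the first $n$
entries of $(\cA-A)Z_N\xi$, and put $E_a^N=\det G_N$ and $E_a=E_a^\infty$. These
functions are holomorphic. The zeros of $E_a$ are the angular eigenvalues. For
finite $N$, $E_a^N$ is the Cook--Zalutskiy characteristic determinant times a
nonvanishing factor.

Take $\|\xi\|=1$, and let $v_j$ be the norm of the part of $Z_\infty\xi$ on indices
$\ge j$. These indices couple to the others only through $j-1$ and $j-2$, so
\[
v_j\le2\|V\|\,j^{-2}\,v_{j-2}\qquad(j\ge n).
\]
Since $j^2\ge j(j-1)$, iteration gives $v_N\le\kappa^N/N!$. The first $N$ entries
of $Z_\infty\xi$ solve the equations defining $Z_N\xi$ with a residual of at most
$\|V\|v_N$. Therefore
\begin{equation}\label{ang}
\|Z_N-Z_\infty\|+\|G_N-G_\infty\|+|E_a^N-E_a|\le\kappa^N/N! .
\end{equation}

Put $\Phi=(E_r,E_a)$ and $\Phi_N=(E_r^N,E_a^N)$. By \eqref{ang} and \eqref{post},
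the latter divided by $|\Gamma(c)|$ when $a<1$, we have
$|\Phi_N-\Phi|\le\kappa^N/N!$ on $\overline{\mathcal O}$. The modes in
$\mathcal O$ form a compact analytic subset of $\mathbb C^2$, so there are finitely
many.

We use two standard facts (Arnold, Gusein-Zade, and Varchenko 1985, \S5). First,
at a zero $\mathbf x_0$ of multiplicity $k$, every monomial of degree $k$ in
$\mathbf x-\mathbf x_0$ lies in the local ideal generated by $\Phi$. Hence
$|\Phi(\mathbf x)|\ge\kappa^{-1}|\mathbf x-\mathbf x_0|^k$ nearby. Second, if
$|\Phi_N-\Phi|<|\Phi|$ on a sphere, then the two maps have equally many zeros
inside it. Around each mode take a ball of radius $(\kappa^N/N!)^{1/k}$, with
$\kappa$ suitably enlarged. For large $N$, the first fact gives
$|\Phi_N-\Phi|<|\Phi|$ on all of $\overline{\mathcal O}$ outside the open balls.
The second fact then gives the count and the bounds on $\omega_N$ and $A_N$.

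The angular equation has only one regular solution at $\theta=0$, up to scale, so
$\ker G_\infty(\mathbf x_0)$ is one-dimensional. Let $\xi_N$ be a unit null vector
of $G_N$ at a nearby truncated solution $\mathbf x_N$. By \eqref{ang},
\[
\|G_\infty(\mathbf x_0)\xi_N\|\le\kappa|\mathbf x_N-\mathbf x_0|+\kappa^N/N! .
\]
The distance from $\xi_N$ to the kernel is at most a fixed multiple of this.
Applying $Z_N$ and normalizing gives the bound on $\bC_N$.

It remains to vary the spin. For $a<1$, the map $\Phi$ is jointly continuous in
$(a,\omega,A)$. By Cauchy's estimates, so are its derivatives in $(\omega,A)$. A
simple zero therefore persists, and all the constants above are locally uniform.
Near $a=1$ with $|\arg\gamma|<\pi$, we have $d=1$, and $H(z)\to\gamma^{-z}$ locally
uniformly as $\delta\to0$. By \eqref{J}, \eqref{H}, and dominated convergence in
\eqref{BN}, $B$ is jointly continuous up to $a=1$. The same argument then applies
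to $(B,E_a)$, using \eqref{prior}. This proves Theorem~\ref{modes}. \qed

\subsection*{The operation count}

\emph{A compact contour.} For $|\Im z|\ge R$, define the mirrored continued
fraction $T^-(z)=P(z)-U(z-1)/T^-(z-1)$. The argument following \eqref{u} shows
that $|T^-/P-1|\le1/4$, and that truncation at depth $N$ has relative error at most
$4^{-N-1}$. Thus $W=T+T^--P$ satisfies $|W/P-1|\le1/2$. The two recursions give
\[
T^-(z-1)\,W(z)=T(z)\,W(z-1)=T(z)\,T^-(z-1)-U(z-1).
\]
With \eqref{I}, this shows that $S=IT/W$ obeys $S(z)-S(z-1)=I(z)$. Since
$S(z-j)\to0$, we have $S(z)=\sum_{j\ge0}I(z-j)$. The integral of $I$ along each
ray of $\cH$ is therefore the integral of $S$ along the first unit segment of that
ray.

Use the contour of radius $R+1$. We are left with a semicircle and two segments.
By \eqref{H}, the integrands are holomorphic and bounded by
$\kappa d^{-1}h^{-R-2}$ on fixed neighborhoods of these arcs. Gauss--Legendre
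quadrature converges geometrically for such functions, at a rate that depends only
on the neighborhood (Trefethen 2013, Theorem 19.3). So it suffices to evaluate $I$
and $S$ at $O(p)$ nodes, with relative error $O(2^{-p})$. We may assume that $p$ is
large.

We use the following costs of fast polynomial arithmetic (von zur Gathen and
Gerhard 2013, chs.~8--10). Products and logarithms of power series to order $O(p)$
take $O(p\log p)$ operations. A product of $O(p)$ polynomial $2\times2$ matrices of
bounded degree takes $O(p\log^2p)$. So does evaluating a polynomial of degree
$O(p)$ at $O(p)$ points. It is thus enough to express the integrands through a
bounded number of polynomials built in these ways. The depth-$p$ truncations of $T$
and $T^-$ are already ratios of such polynomials.

\emph{The head of the product.} Put $\varrho=2(R+p+1)$ and $n=4\varrho$. In the
factors with $j<n$, replace each $T(z+k)$ by $T_{2n-k}(z+k)$. By \eqref{eN} and
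\eqref{sum}, the total relative error is $O(4^{-p})$. We have
$T_{2n-k}(z+k)=Q_k/Q_{k+1}$, where
\[
Q_k=P(z+k)\,Q_{k+1}-U(z+k)\,Q_{k+2},\qquad Q_{2n+1}=1,\quad Q_{2n+2}=0 .
\]
The denominators of these $n$ factors multiply to $Q_0Q_1/(Q_nQ_{n+1})$. Their
numerators multiply to an explicit polynomial of degree $4n$.

\emph{The tail of the product.} In the remaining factors, replace $f_\infty$ by
$f_p$, again with total relative error $O(4^{-p})$. For $|z|\ge\varrho$, the points
$z,\dots,z+p+1$ all have modulus at least $|z|/2\ge R$. So \eqref{asy} holds for
$f_p$ on this whole exterior region. Cauchy's estimates give
$\log f_p=\sum_{k\ge2}\beta_kz^{-k}$, with $|\beta_k|\le\kappa\varrho^{k-2}$. For
$|z|\le\varrho$, and with $\zeta$ the Hurwitz zeta function,
\[
\sum_{j\ge n}\log f_p(z+j)=\sum_{l\ge0}\frac{(-z)^l}{l!}\sum_{k\ge2}
\frac{\beta_k}{(k-1)!}\,(k+l-1)!\;\zeta(k+l,n).
\]
Since $\zeta(t,n)\le2n^{1-t}$ for $t\ge2$, the terms with $k+l=t$ have total modulus
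$O(2^{-t})$. We keep those with $k+l\le p$. The zeta values are tabulated, and one
convolution gives all the coefficients of the resulting polynomial.

\emph{The gamma functions.} By reflection, we only need $\Gamma(w)$ for
$\Re w\ge1/2$. Write $\Gamma(w)=\Gamma(w+p)/[w(w+1)\cdots(w+p-1)]$. Taking $p$ terms
of Stirling's series for $\log\Gamma(w+p)$ leaves an error
$O\bigl(2^p(2p)!/(2\pi p)^{2p}\bigr)=O(2^{-p})$ (Olver 1974, ch.~8). This step uses
two fixed polynomials of degree $O(p)$, and $O(1)$ exponentials and logarithms per
node. Theorem~\ref{cost} follows. \qed

\section*{Acknowledgements}

Several ingredients are borrowed. The angular matrix is that of Cook and Zalutskiy
(2014); see also Hughes (2000). Passing from a differential equation to a
recurrence by a Mellin transform is classical, and the estimate \eqref{eN} follows
Worpitzky's argument (Wall 1948). The function $\mu$ is an analogue of the
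semi-infinite determinant solutions of Gutzwiller (1981), and products of continued
fractions play a related role in Lisovyy and Naidiuk (2022). The combination $W$ is
the usual one whose zeros give the Floquet exponents; our contour stays away from
those zeros. To our knowledge, the representation \eqref{BN}, its telescoping
proof, and the resulting bounds uniform in spin are new.

\section*{References}

Arnold, V. I., S. M. Gusein-Zade, and A. N. Varchenko. 1985. \emph{Singularities
of Differentiable Maps}, vol.~1. Birkh\"auser.

Batic, D., D. Dutykh, and A. G. M. Schmidt. 2026. ``A confluent Heun connection
formula for isolating scalar quasinormal frequencies in Schwarzschild spacetime.''
arXiv:2612.10931.

Bonelli, G., C. Iossa, D. Panea Lichtig, and A. Tanzini. 2023. ``Irregular
Liouville correlators and connection formulae for Heun functions.''
\emph{Commun. Math. Phys.} 397: 635--727.

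Casals, M., and L. F. Longo Micchi. 2019. ``Spectroscopy of extremal and
near-extremal Kerr black holes.'' \emph{Phys. Rev.} D99: 084047.

Chen, C., J. Jing, Z. Cao, and M. Wang. 2025. ``Complete quasinormal modes of
Type-D black holes.'' arXiv:2506.14635.

Chen, C., X. Zhang, Z. Cao, and J. Jing. 2026. ``Complete quasinormal modes of
Type-D black holes. II. Extremal Kerr black holes.'' arXiv:2610.39095.

Cook, G. B., and M. Zalutskiy. 2014. ``Gravitational perturbations of the Kerr
geometry: High-accuracy study.'' \emph{Phys. Rev.} D90: 124021.

Cook, G. B., and M. Zalutskiy. 2016. ``Purely imaginary quasinormal modes of the
Kerr geometry.'' arXiv:1603.09710.

Gutzwiller, M. C. 1981. ``The quantum mechanical Toda lattice, II.''
\emph{Ann. Phys.} 133: 304--31.

Hughes, S. A. 2000. ``Evolution of circular, nonequatorial orbits of Kerr black
holes due to gravitational-wave emission.'' \emph{Phys. Rev.} D61: 084004.

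Leaver, E. W. 1985. ``An analytic representation for the quasi-normal modes of
Kerr black holes.'' \emph{Proc. Roy. Soc. Lond.} A402: 285--98.

Leaver, E. W. 1986. ``Spectral decomposition of the perturbation response of the
Schwarzschild geometry.'' \emph{Phys. Rev.} D34: 384--408.

Lisovyy, O., and A. Naidiuk. 2022. ``Perturbative connection formulas for Heun
equations.'' arXiv:2208.01604.

Mano, S., H. Suzuki, and E. Takasugi. 1996. ``Analytic solutions of the Teukolsky
equation and their low frequency expansions.'' \emph{Prog. Theor. Phys.} 95:
1079--96.

Nasipak, Z. 2024. ``Connecting scattering, monodromy, and MST's renormalized
angular momentum for the Teukolsky equation in Kerr spacetime.'' arXiv:2412.06503.

Nollert, H.-P. 1993. ``Quasinormal modes of Schwarzschild black holes: The
determination of quasinormal frequencies with very large imaginary parts.''
\emph{Phys. Rev.} D47: 5253--58.

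Olver, F. W. J. 1974. \emph{Asymptotics and Special Functions}. Academic Press.

Richartz, M. 2016. ``Quasinormal modes of extremal black holes.''
\emph{Phys. Rev.} D93: 064062.

Sch\"afke, R. 1984. ``A connection problem for a regular and an irregular singular
point of complex ordinary differential equations.'' \emph{SIAM J. Math. Anal.} 15:
253--71.

Stein, L. C. 2019. ``qnm: A Python package for calculating Kerr quasinormal modes,
separation constants, and spherical-spheroidal mixing coefficients.''
\emph{J. Open Source Softw.} 4 (42): 1683.

Teukolsky, S. A. 1973. ``Perturbations of a rotating black hole. I.''
\emph{Astrophys. J.} 185: 635--47.

Trefethen, L. N. 2013. \emph{Approximation Theory and Approximation Practice}.
SIAM.

von zur Gathen, J., and J. Gerhard. 2013. \emph{Modern Computer Algebra}, 3rd ed.
Cambridge University Press.

Wall, H. S. 1948. \emph{Analytic Theory of Continued Fractions}. Van Nostrand.

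\end{document}
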